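\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\FF}{\mathcal F}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Sig}{\Sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Symp}{Sp}

\begin{document}
\title[Recovering surfaces from a single cluster automorphism]
{Recovering the topology of surfaces \\ from a single cluster automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

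\begin{abstract}
With a few exceptions, isomorphisms between the exchange quivers of triangulated surfaces come from homeomorphisms. We show that the quivers, the cluster variables and the algebra itself can be forgotten: the surface is determined by the ambient field together with one pseudo-Anosov automorphism of it. For surfaces of Euler characteristic at most $-3$, every embedding of fields that intertwines two such automorphisms gives rise to a homeomorphism that conjugates them. The same conclusion follows from a single algebraic relation between the two dynamical systems. For closed surfaces with punctures, this determines the conjugacies and centralizers of pseudo-Anosov cluster Poisson transformations in the Cremona group.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Surface cluster algebras and their fields}
Let $(S,M)$ be a bordered surface with marked points in the sense of Fomin, Shapiro and Thurston \cite{FST}. The exchange quiver of a triangulation defines a cluster algebra $\mathcal A(S,M)$ without coefficients and a $Y$-pattern \cite{FZ}. They live in the rational function fields
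\[
\FF^x(S,M)=\C(x_\alpha) \quad\mbox{and}\quad \FF^y(S,M)=\C(y_\alpha),
\]
where $\alpha$ runs over the arcs of the triangulation. Geometrically, the $x_\alpha$ are lambda lengths and the $y_\alpha$ are shear coordinates \cite{FG1,FT}. Put
\[
\Sig=S\setminus(M\cup\partial S).
\]
Its ends correspond to the punctures and the boundary components of $(S,M)$. For each closed curve $\ga$ in $\Sig$, both fields contain the square $t_\ga$ of the trace of the monodromy along $\ga$.

A homeomorphism $g$ of marked surfaces and a set $R$ of punctures induce an isomorphism of fields $\psi_{g,R}$, which applies $g$ and changes the tags at $R$. In particular, the tagged mapping class group acts on both fields. We allow $g$ to reverse orientation, and we allow the change of tags on a once-punctured closed surface, where it is not a composition of mutations. A tagged mapping class will be called \emph{pseudo-Anosov} if the induced mapping class of $\Sig$ is pseudo-Anosov.

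\subsection{The isomorphism problem}
Bucher and Yakimov \cite[Theorems A and 5.1]{BY} proved that, apart from a few surfaces, an isomorphism between the quivers of two triangulations is of the form $\psi_{g,R}$, provided that one triangulation is connected, maximal and has at least two faces. This gave new proofs of the classification of cluster isomorphisms and automorphisms due to Gu, Fomin--Shapiro--Thurston and Bridgeland--Smith \cite{Gu,FST,BS}.

Later work has shown that less structure suffices. By the unistructurality theorems of Bazier-Matte--Plamondon and Cao--Li \cite{BP,CL}, an automorphism of the ambient field which permutes the cluster variables is a cluster automorphism. March\'e--Simon \cite{MS} and Kim \cite{Ki} proved rigidity theorems for regular automorphisms of $\SL_2$-character varieties.

All of these results concern regular maps. We consider arbitrary rational ones. The field alone only records the number of arcs, so something has to be kept. We keep one automorphism.

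\subsection{Pseudo-Anosov automorphisms}
Call $(S,M)$ \emph{large} if $\chi(\Sig)\le-3$. All maps of fields below are $\C$-linear.

\begin{thmA}
Let $(S_1,M_1)$ and $(S_2,M_2)$ be large surfaces with pseudo-Anosov tagged mapping classes $f_1$ and $f_2$. Let $\FF_i=\FF^x(S_i,M_i)$ for $i=1,2$, or $\FF_i=\FF^y(S_i,M_i)$ for $i=1,2$. Assume that $\phi\colon\FF_1\to\FF_2$ is an embedding of fields such that $\phi f_1=f_2\phi$.

{\rm(a)} There is a homeomorphism $g\colon\Sig_1\to\Sig_2$, unique up to isotopy, such that $\phi(t_\ga)=t_{g(\ga)}$ for all closed curves $\ga$. It conjugates the mapping class of $\Sig_1$ induced by $f_1$ to the one of $\Sig_2$ induced by $f_2$.

{\rm(b)} If $\phi$ is surjective, then $g$ matches punctures with punctures and boundary components with boundary components.

{\rm(c)} If $S_1$ and $S_2$ are closed and $\FF_i=\FF^y(S_i,M_i)$, then $\phi=\psi_{g,R}$ for a set $R$ of punctures.
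\end{thmA}

The ranks are not assumed to be equal, and $\phi$ is not assumed to preserve a ring, a Poisson bracket or a positive structure.

Theorem A is derived from a result in which there is no map between the two sides at all. Let $X_i$ be the variety of $\SL_2$-characters of $\pi_1\Sig_i$ with fixed traces at the ends. We take these traces to be \emph{admissible} (\S\ref{s:rel}), which is the case for very general values of the $x$- or $y$-variables.

\begin{thmB}
Let $\chi(\Sig_i)\le-3$, and let $f_i$ be a pseudo-Anosov mapping class of $\Sig_i$ fixing each end, $i=1,2$. Let $Z\ne X_1\times X_2$ be an irreducible closed subvariety of $X_1\times X_2$ which is invariant under $f_1\times f_2$ and dominates both factors. Then there is a homeomorphism $g\colon\Sig_1\to\Sig_2$ with $gf_1g^{-1}=f_2$, such that $\rho_1$ and $\rho_2\circ g_*$ define the same $\PGL_2$-character for all $(\rho_1,\rho_2)\in Z$.
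\end{thmB}

The proof has three steps.

(I) Each tensor field on $X_i$ has a degree, which is a piecewise linear function of a measured lamination. For an invariant tensor the degree vanishes at the expanding lamination. It then vanishes at a multicurve too, and the tensor is preserved by the twist flows along this multicurve.

(II) The branching of the twist flows produces transvections which fix the tensor, and these generate the symplectic group. It follows that $Z$ is a finite correspondence.

(III) The correspondence matches twist flows, hence simple closed curves. This gives the homeomorphism.

The link between laminations and valuations is taken from \cite{FG1,MS}, and March\'e and Simon also end their proof with the curve complex. The closest dynamical results are those of Cantat and Loray \cite{Ca,CLo} on invariant curves, foliations and affine structures. They concern the once-punctured torus and the 4-punctured sphere, where $X_i$ has dimension two. The form of Theorem B is modelled on the work of Medvedev and Scanlon \cite{MeS} on products of polynomial maps in one variable.

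\subsection{Consequences}
For isomorphisms, nothing needs to be assumed on the second side.

\begin{thmC}
Let $(S_1,M_1)$ be large and closed, and let $f_1$ be pseudo-Anosov. Let $f_2$ be any tagged mapping class of any bordered surface with marked points $(S_2,M_2)$. Every isomorphism $\phi\colon\FF^y(S_1,M_1)\to\FF^y(S_2,M_2)$ with $\phi f_1=f_2\phi$ equals $\psi_{g,R}$ for a homeomorphism $g\colon(S_1,M_1)\to(S_2,M_2)$ and a set $R$ of punctures.

In particular, the centralizer of $f_1$ in the Cremona group consists of maps $\psi_{g,R}$.
\end{thmC}

One more automorphism recovers the marked points on the boundary. Let $r$ be the mapping class that rotates every boundary component by one marked point.

\begin{thmD}
In the setting of Theorem A, let $\phi$ be an isomorphism of the fields $\FF^y$. If in addition $\phi r_1=r_2^{\pm1}\phi$, then $(S_1,M_1)$ and $(S_2,M_2)$ are homeomorphic.
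\end{thmD}

Every mapping class that is not pseudo-Anosov has a power with uncountable centralizer, and so does every mapping class of a surface with boundary (\S\ref{s:conj}). Thus neither the pseudo-Anosov condition nor closedness can be dropped from Theorems A(c) and C. The only surfaces $\Sig$ which carry pseudo-Anosov maps and are not treated here are the sphere with four ends and the tori with one or two ends.

Section \ref{s:back} collects background material. Step I is carried out in Section \ref{s:deg}, Step II in Section \ref{s:inv}, and Step III in Section \ref{s:top}. Theorems A, C and D are proved in Section \ref{s:fields}.

\section{Background on character varieties}\label{s:back}

In Sections \ref{s:back}--\ref{s:top}, $\Sig$ has genus $\mathsf g$ and $s\ge1$ ends, with $2\mathsf g+s\ge5$. A \emph{curve} is an isotopy class of simple closed curves which are neither contractible nor peripheral. A \emph{multicurve} is a positive combination of disjoint curves.

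\subsection{Relative character varieties}\label{s:rel}
Choose a hyperbolic structure in which each end is either a \emph{cusp} or a \emph{hole} with geodesic boundary, and lift its holonomy to $\SL_2$. A vector $c\in\C^s$ is \emph{admissible} if, for some such choice, its entries at the cusps are the traces $\pm2$ of this lift, and its entries at the holes are algebraically independent over $\Q$. Let $X$ be the variety of $\SL_2(\C)$-characters of $\pi_1\Sig$ with admissible peripheral traces $c$. After applying an automorphism of $\C$, it contains a Teichm\"uller space as a Zariski dense subset. We use this freely when proving algebraic statements about $X$.

The variety $X$ is affine, irreducible and normal, of dimension $6\mathsf g-6+2s$ \cite{W}. The products of the trace functions $\tr_\ga$ over integral multicurves, together with $1$, form a basis of $\C[X]$ \cite{PS,W}. The irreducible representations with nonscalar peripheral monodromies form a smooth open subset $X^\circ$, whose complement has codimension at least two. It carries Goldman's symplectic form $\omega$ \cite{Go,GHJW}. A \emph{tensor} is a rational section of a tensor power of the tangent bundle $T$, which we identify with $T^*$ by means of $\omega$. It is \emph{regular} if it is regular on $X^\circ$.

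We recall from \cite{FG1,FG2} how $X$ is related to the two fields. The field $\FF^y$ is the function field of the moduli space of $\PGL_2$-local systems with a point of $\mathbb P^1$ at each marked point. The field $\FF^x$ is the function field of the moduli space of twisted $\SL_2$-local systems with a vector at each marked point, consecutive vectors on the boundary having determinant one. At a puncture, the point or vector is fixed by the monodromy. We remove the twisting by a spin structure. In both cases the following hold.
\begin{enumerate}
\item[(M1)] The local system of a very general point gives a point of some $X$ as above, which is generic over $\Q(c)$. For $\FF^y$ all ends are holes. For $\FF^x$ the cusps are the punctures.
\item[(M2)] A mapping class that fixes the marked points and the spin structure maps the fiber over one local system to the fiber over another by applying a matrix to each point or vector.
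\end{enumerate}

\subsection{Twist flows}
For a curve $\ga$ write $\tr_\ga=2\cosh\ell_\ga$ and $w_\ga=\tr_\ga^2-4$. Let $H_\ga$ and $\xi_\ga$ be the Hamiltonian vector fields of $\tr_\ga$ and $\ell_\ga$. The first is regular, and the second is two-valued:
\[
\xi_\ga=H_\ga/\sqrt{w_\ga}.
\]
On the double cover of $\{w_\ga\ne0\}$ defined by $\sqrt{w_\ga}$ there is an action of $\C^*$. It inserts along $\ga$ the matrix $\operatorname{diag}(z,z^{-1})$, written in an eigenbasis of the monodromy. With a suitable normalization of $\omega$, its generator is $\xi_\ga$ \cite{Go}. The Dehn twist along $\ga$ is obtained by taking $z=e^{\ell_\ga}$. The actions along disjoint curves commute, so an integral multicurve $\sum m_i\ga_i$ defines an action of $\C^*$ with generator $\sum m_i\xi_{\ga_i}$.

\begin{lemma}\label{l:branch}
Let $\ga_1,\dots,\ga_k$ be distinct disjoint curves. There is a point of $X^\circ$ at which the functions $w_{\ga_i}$ vanish and have independent differentials. Hence they are algebraically independent. They are also independent modulo squares in the function field of any irreducible normal finite cover of $X$ that is unramified in codimension one.
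\end{lemma}

\begin{proof}
We may assume that the curves form a pants decomposition. Shrink them to cusps. On each pair of pants this gives an irreducible representation, which varies holomorphically with its boundary traces. Its boundary monodromies are nonscalar, and nonscalar matrices with equal traces are conjugate, holomorphically in families. Gluing gives a local section of the map $(\tr_{\ga_i})\colon X^\circ\to\C^k$ near a point with coordinates $\pm2$. The last claim follows because each nonempty product of distinct $w_{\ga_i}$ has a simple zero along some divisor.
\end{proof}

\subsection{Divisors}

\begin{lemma}\label{l:class}
There is a subfield $K\subseteq\C$ containing the entries of $c$, with $\C/K$ algebraic, such that every divisor of $X$ defined over $K$ has a nonzero principal multiple.
\end{lemma}

\begin{proof}
An equation of an $\SL_2$-invariant divisor is invariant, so we can work with varieties of representations. The matrices with trace $2$, or with trace $-2$, form a quadric cone $\mathcal N$. Products of copies of $\SL_2$ and $\mathcal N$ have finite class groups.

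If there is a hole, the representations with the given traces at the cusps form such a product over $\Q$. Its class group stays finite when we localize and adjoin indeterminates. So we can take for $K$ a maximal purely transcendental extension of $\Q(c)$ in $\C$.

If there are no holes, take $K=\C$, and let $Y$ be the variety of representations lying over $X^\circ$. We construct a dominant map from $Y$ to a product $Y'$ as above, with two properties: the generic fiber has finite class group, and each prime divisor of $Y$ that does not dominate $Y'$ is the only one over some prime divisor of $Y'$. This implies that the class group of $Y$ is torsion.

Let $s\ge2$. Forget two consecutive peripheral generators $u_1,u_2$. The remaining standard generators range over $Y'=\SL_2^{2\mathsf g}\times\mathcal N^{s-2}$ and determine $v=u_1u_2$. Write $u_1=\pm(1+N)$. The fiber is given by $\tr(Nv)=\tr v\mp2$ in the nilpotent cone. For $v\ne\pm1$ this is a smooth affine conic or a double line. For $v=\pm1$ it has dimension at most two, and this locus has codimension at least three in $Y'$. Indeed, at its irreducible points $v$ is a submersion on each stratum of $Y'$. The reducible points of $Y'$ form an irreducible set of codimension $2\mathsf g+s-3\ge2$, on which $v$ is not identically scalar. Both properties follow.

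Let $s=1$, so that $\mathsf g\ge2$. Write the peripheral monodromy as $aba^{-1}b^{-1}v$, where $v$ is the product of the other commutators, and let its trace be $2\epsilon$. Record $A=ba^{-1}b^{-1}$ and the generators other than $a,b$, so that $Y'=\SL_2^{2\mathsf g-1}$. The fiber is given by
\[
\tr(b^{-1}A^{-1}b\,Av)=2\epsilon,\qquad b\in\SL_2 .
\]
The locus where $A$ or $Av$ is scalar has codimension three and can be ignored. Put $\Delta=\{\tr(Av)=\epsilon\tr A\}$. If $A$ and $Av$ are diagonalizable, the equation reads $b_{11}b_{22}=\nu$ in their eigenbases, and $\nu\in\{0,1\}$ exactly on $\Delta$. Off $\Delta$ the fiber is therefore a torsor under a torus. If one of the two matrices is parabolic, then off $\Delta$ the fiber is an $\mathbb A^1$-bundle over a smooth conic. Over a general point of $\Delta$ the fiber has two components, which are exchanged by changing the sign of $\sqrt{\tr^2A-4}$. For general $v$, the equation of $\Delta$ cuts out a smooth quadric surface in the variable $A$, and $\tr^2A-4$ is not a square on it. Thus there is only one prime divisor over $\Delta$, and both properties hold.
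\end{proof}

The \emph{conjugates} of a divisor or tensor are its finitely many images under $\operatorname{Gal}(\C/K)$.

\section{Degrees of tensors}\label{s:deg}

\subsection{Laminations and twists}
We need some facts about shear coordinates \cite{FG1,FG2}. Treat all ends as punctures, choose an eigenvalue at each of them, and choose an ideal triangulation. The shear coordinates are then rational functions on $X$, whose products around the ends are constant. Their square roots range over a coset $\T$ of an algebraic torus, which has a dominant, generically finite map to $X$. The pullback of $\omega$ to $\T$ is translation invariant. The real cocharacter space of $\T$ is Thurston's space $\ML$ of compactly supported measured laminations. Its nonzero rational points are the multicurves with rational weights.

For $u\in\ML$, let $\deg_u$ be the degree on $\C(\T)$ with weights $u$. Up to sign, $\tr_\de$ is a Laurent polynomial with positive coefficients in the square roots of the shear coordinates. With a suitable normalization,
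\begin{equation}\label{e:int}
\deg_u\tr_\de=i(u,\de)
\end{equation}
for every curve $\de$, where $i$ is the intersection number.

For a nonzero tensor $\eta$, let $\deg_u\eta$ be the maximum of the degrees of its coefficients in a translation invariant frame on $\T$. This is a continuous, homogeneous, rational piecewise linear function of $u$. It is additive on tensor products and does not increase under contractions or antisymmetrizations. Moreover, $\deg_u(d\log a)\le0$ for every nonconstant rational function $a$. Since $d\ell_\ga\otimes d\ell_\ga=d\log(\tr_\ga-2)\otimes d\log(\tr_\ga+2)$, we have
\begin{equation}\label{e:xi}
\deg_u(\xi_\ga\otimes\xi_\ga)\le0\quad\mbox{for all }u\in\ML.
\end{equation}

\begin{lemma}\label{l:action}
Let $Z$ be an irreducible variety with a dominant, generically finite map to $X$, and let $\theta$ be an action of $\C^*$ on $Z$ which preserves the pullback of $\omega$. There is a rational $u\in\ML$ such that $\theta_z^*\eta$ has degree $\deg_u\eta$ in $z$, for every nonzero tensor $\eta$ on $X$. For the twist along an integral multicurve $\mu$ one has $u=\mu$.
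\end{lemma}

\begin{proof}
The shear coordinates of $\theta_z(x)$ are rational in $z$. So, for $x$ near a general point and $z\to+\infty$, the point $\theta_z(x)$ lifts to a point $z^u\cdot b_z(x)$ of $\T$, where $u$ is a rational cocharacter and the holomorphic maps $b_z$ converge to a map $b$. Each $b_z$ preserves $\omega$. Hence so does $b$, and $b$ is a local isomorphism. The translate of $\eta$ by $z^u$ is $z^{\deg_u\eta}(\eta_0+o(1))$ with $\eta_0\ne0$. Since $b^*\eta_0\neq0$, the first claim follows.

Twisting a hyperbolic structure along $\mu$ for time $\tau$ gives $\de$ the length $\tau\,i(\mu,\de)+O(1)$. By the density of Teichm\"uller space, $\theta_z^*\tr_\de$ has degree $i(\mu,\de)$. Now \eqref{e:int} gives $u=\mu$.
\end{proof}

\begin{lemma}\label{l:zero}
Let $\eta\ne0$ be a regular tensor. Then $\deg_u\eta\ge0$ for all $u\in\ML$. For a rational multicurve $\mu$, we have $\deg_\mu\eta=0$ if and only if $\xi_\ga$ preserves $\eta$ for each component $\ga$ of $\mu$. A nonzero regular function $a$ has $2\deg_\ga a$ zeros on a general parametrized twist orbit of a curve $\ga$.
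\end{lemma}

\begin{proof}
Let $\mu=\sum m_i\ga_i$ be integral. By Lemma \ref{l:branch}, the cover on which the twist is defined is irreducible, and its deck transformations change the signs of the $\xi_{\ga_i}$ independently. A general orbit stays over $X^\circ$, so $\theta_z^*\eta$ is a Laurent polynomial in $z$. Changing all signs replaces $z$ by $z^{-1}$. Hence its extreme exponents are $\pm\deg_\mu\eta$. This proves the last claim and, by continuity, the first. It also shows that $\deg_\mu\eta=0$ exactly when $\eta$ is preserved by $\sum\pm m_i\xi_{\ga_i}$ for all choices of signs.
\end{proof}

\subsection{The expanding lamination}
Let $f$ be a pseudo-Anosov mapping class fixing each end. It acts on $X$, preserving $\omega$. Lemma \ref{l:action} and continuity give
\[
\deg_{fu}(f\eta)=\deg_u\eta.
\]
There are $\mu_+\in\ML$ and $\Lambda>1$ such that $f\mu_+=\Lambda\mu_+$. For every curve $\ga$ we have $i(\mu_+,\ga)>0$, and $\Lambda^{-n}f^n\ga$ tends to a positive multiple of $\mu_+$ \cite{FLP}. A \emph{line field} is a nonzero tensor up to multiplication by rational functions.

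\begin{proposition}\label{p:pA}
{\rm(a)} If $a\in\C[X]$ is not constant, then $\deg_{\mu_+}a>0$.

{\rm(b)} For every hypersurface $D\subset X$, the degrees of $f^{-n}D$, $n\ge0$, in a fixed affine embedding of $X$ are unbounded. In particular, there are no periodic hypersurfaces and no nonconstant invariant rational functions.

{\rm(c)} If a line field is $f$-invariant and defined over $K$, then one of its tensor powers is spanned by a regular tensor $\eta$ such that $f\eta\in\C^*\eta$ and $\deg_{\mu_+}\eta=0$.
\end{proposition}

\begin{proof}
(a) Suppose that $\deg_{\mu_+}a=0$. The zero set of $u\mapsto\deg_ua$ is a finite union of rational polyhedral cones. So it contains rational multicurves $\mu_j\to\mu_+$. By Lemma \ref{l:zero}, $a$ is invariant under the Dehn twists along the components of $\mu_j$. These permute the finite set of multicurves $\nu$ in the expansion of $a$, whence $i(\mu_j,\nu)=0$. In the limit $i(\mu_+,\nu)=0$, so $\nu$ is empty and $a$ is constant.

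(b) Choose the embedding over $K$. By Lemma \ref{l:class}, a positive multiple of the sum $D'$ of the conjugates of $D$ is the divisor of some $a\in\C[X]$. Suppose that the degrees of $f^{-n}D$, and so those of $f^{-n}D'$, are bounded. Fix a curve $\ga$. Its twist orbits are parametrized by Laurent polynomials of bounded degree, and a general orbit is transverse to $f^{-n}D'$. By B\'ezout's theorem and Lemma \ref{l:zero}, the numbers $\deg_\ga(f^{-n}a)=\deg_{f^n\ga}a$ are bounded. By (a) they grow like $\Lambda^n$, a contradiction.

(c) Let $\eta_0$ span the line field over $K$. A multiple $N\operatorname{div}\eta_0$ is the divisor of a rational function $a$. The tensor $\eta=\eta_0^{\otimes N}/a$ has no zeros or poles along divisors, so $f\eta=h\eta$ with $h$ a unit of $\C[X]$. Part (a), applied to $h$ and $h^{-1}$, shows that $h$ is constant. Hence $\deg_{\mu_+}\eta=\deg_{f\mu_+}\eta=\Lambda\deg_{\mu_+}\eta$.
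\end{proof}

\section{Invariant tensors and invariant subvarieties}\label{s:inv}

\subsection{Two lemmas}
For a curve $\ga$ and $n\in\Z$, put $\ga_n=f^n\ga$ and $\xi_n=\xi_{\ga_n}$.

\begin{lemma}\label{l:sweep}
Let $E\subseteq T$ be an algebraic distribution on a dense open subset of $X$. If $E$ contains all the $\xi_n$ and is preserved by their flows, then $E=T$.
\end{lemma}

\begin{proof}
Start from $Y_0=\{x\}$, with $x$ very general. If some $\xi_n$ is not tangent to $Y_j$, let $Y_{j+1}$ be the closure of the union of its orbits through the general points of $Y_j$. The $Y_j$ are irreducible and, by induction, generically tangent to $E$. The process ends with a subvariety $Y$ which is tangent to all $\xi_n$ and has dimension at most the rank of $E$.

Suppose that $E\ne T$. Since $x$ is very general, $Y$ moves in an algebraic family of such proper subvarieties which covers a dense subset of $X$. A suitable subfamily sweeps out a hypersurface $D$ tangent to all $\xi_n$. Its conjugates are tangent to them too. Take a regular function $a$ whose zero set is the union of these conjugates. It has no zeros on a general twist orbit of $\ga_n$, so $\deg_{\ga_n}a=0$ for all $n$. Therefore $\deg_{\mu_+}a=0$, contrary to Proposition \ref{p:pA}(a).
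\end{proof}

For a vector $v$ in a symplectic space, put $N_v=\omega(v,\cdot)\,v$.

\begin{lemma}\label{l:linear}
Let $\mathfrak g\subseteq\mathfrak{sp}(V)$ be a Lie subalgebra such that $C=\{v\mid N_v\in\mathfrak g\}$ spans $V$. Then $V$ is an orthogonal direct sum of nonzero subspaces $V_i$, with $C=\bigcup V_i$ and $\bigoplus\mathfrak{sp}(V_i)\subseteq\mathfrak g$.
\end{lemma}

\begin{proof}
Join $v,v'\in C\setminus\{0\}$ when $\omega(v,v')\ne0$, and let the $V_i$ be the spans of the connected components. They are mutually orthogonal and span $V$. So they are symplectic and their sum is direct. A nonzero subspace of $V_i$ that is stable under all $N_v$ from the $i$th component contains one such $v$, and then all of them. By \cite[Lemme 5.11]{D}, an irreducible subalgebra of $\mathfrak{sp}(V_i)$ generated by elements $N_v$ is all of $\mathfrak{sp}(V_i)$.
\end{proof}

\subsection{Invariant line fields}

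\begin{theorem}\label{t:tensor}
The value of an $f$-invariant line field at a general point $x\in X$ is preserved by $\Symp(T_x)$.
\end{theorem}

\begin{proof}
We may replace the line field by the tensor product of its conjugates, and then by a tensor power. So assume that it is spanned by a tensor $\eta$ as in Proposition \ref{p:pA}(c). The zero set of $u\mapsto\deg_u\eta$ contains $\mu_+$, hence a rational multicurve. Let $\ga$ be a component of it.

Let $\mathcal I$ be the set of all regular tensors that are preserved by every $\xi_n$. It is stable under $f$ and $\operatorname{Gal}(\C/K)$, and $\eta\in\mathcal I$ by Lemma \ref{l:zero}. For $x\in X^\circ$, let $\mathfrak g_x\subseteq\mathfrak{sp}(T_x)$ be the annihilator of the values of all tensors in $\mathcal I$. Put
\[
C_x=\{v\in T_x\mid N_v\in\mathfrak g_x\},\qquad U_x=\operatorname{span}C_x.
\]
The $C_x$ form a closed subset of $T$, which is invariant under $f$ and the flows of the $\xi_n$. We have to show that $\mathfrak g_x=\mathfrak{sp}(T_x)$ for general $x$.

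\smallskip
\emph{Part (1): transvections.} Fix $n$, and omit the subscript $\ga_n$ from $\xi$, $H$, $w$ and $\tr$. The Lie derivative satisfies $\mathcal L_{hH}\zeta=h\mathcal L_H\zeta\pm(H\otimes dh)\cdot\zeta$. Taking $h=w^{-1/2}$ and $\zeta\in\mathcal I$ gives
\[
\tr\cdot N_H\zeta=\pm w\,\mathcal L_H\zeta .
\]
Therefore
\begin{equation}\label{e:C}
H(x)\in C_x\quad\mbox{whenever}\quad w(x)=0.
\end{equation}
Along a component of $\{w=0\}$ of multiplicity $m$, the field $H$ vanishes to order $m-1$. So $\xi\otimes\xi=H\otimes H/w$ has only simple poles, and they lie on the union $D$ of the components of multiplicity one. By Lemma \ref{l:branch}, $D$ is nonempty.

\smallskip
\emph{Part (2): $U=T$.} There is a largest open set on which the $U_x$ form a subbundle. It is dense and $f$-invariant, so its complement contains no hypersurface, by Proposition \ref{p:pA}(b). Let $e$ be a rational section of $\det U$ over $K$. By Proposition \ref{p:pA}(c), some tensor $e^{\otimes N}/a$ with $N\ge2$ is regular and has degree zero at $\mu_+$. Consider
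\[
\zeta=(e\wedge\xi)^{\otimes2}\otimes e^{\otimes(N-2)}/a.
\]
By \eqref{e:C}, $H$ lies in $U$ along $D$. Hence $\zeta$ is regular and vanishes on $D$. Choose $b\in\C[X]$ with divisor $kD$, $k>0$. If $\zeta\ne0$, the regular tensor $\zeta^{\otimes k}/b$ has negative degree at $\mu_+$, by \eqref{e:xi} and Proposition \ref{p:pA}(a). This contradicts Lemma \ref{l:zero}. So $\xi_n\in U$ for all $n$, and $U=T$ by Lemma \ref{l:sweep}.

\smallskip
\emph{Part (3): there is one summand.} Lemma \ref{l:linear} now gives a decomposition $T_x=\bigoplus V_i$. Let $\Pi_x$ be the projection of $T_x\otimes T_x$ onto $\bigoplus_{i\ne j}V_i\otimes V_j$ along $\bigoplus_iV_i\otimes V_i$. The largest open set on which $x\mapsto\Pi_x$ is a morphism is again dense and $f$-invariant. So $\Pi$ is a regular tensor, and it belongs to $\mathcal I$.

By \eqref{e:C}, $\Pi(H\otimes H)$ vanishes on $D$. Thus $q=\Pi(\xi\otimes\xi)$ is regular. By \eqref{e:xi}, its degree at each $\ga_j$ is at most zero, so $q\in\mathcal I$. But $\bigoplus\mathfrak{sp}(V_i)$ annihilates no nonzero element of $\bigoplus_{i\ne j}V_i\otimes V_j$. Hence $q=0$, which means that each $\xi_n(x)$ lies in a single summand.

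If $|n-n'|$ is large, then $\ga_n$ and $\ga_{n'}$ intersect, and $\omega(\xi_n,\xi_{n'})\not\equiv0$ by \eqref{e:int} and Lemma \ref{l:zero}. So at a very general point all $\xi_n$ lie in the same summand. This summand defines a distribution as in Lemma \ref{l:sweep}. It is therefore all of $T_x$, and $\mathfrak g_x=\mathfrak{sp}(T_x)$.
\end{proof}

\subsection{Invariant subvarieties of products}

\begin{proposition}\label{p:finite}
In the setting of Theorem B, the normalization $Z'$ of $Z$ is finite and unramified in codimension one over both $X_1$ and $X_2$. On $Z'$ the form $\omega_2$ is a nonzero constant multiple of $\omega_1$.
\end{proposition}

\begin{proof}
Assume that $\dim X_1\le\dim X_2=2m$. The general fiber $Z_x\subset X_2$ over $x\in X_1$ has some dimension $d<2m$. Suppose that $d>0$.

Let $\mathcal G$ be the closure of the set of tangent spaces $T_yZ_x$, for general $(x,y)\in Z$, in the bundle of $d$-planes tangent to $X_2$. It is invariant under $f_2$, and its general fiber $\mathcal G_y$ satisfies
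\[
\dim\mathcal G_y\le\dim Z-\dim X_2\le d .
\]
The Chow forms of the $\mathcal G_y$ in the Pl\"ucker embedding define an invariant line field on $X_2$. By Theorem \ref{t:tensor}, $\mathcal G_y$ is preserved by $\Symp(T_y)$, so it contains a closed orbit. That orbit is not a point, because $0<d<2m$. Every flag variety of $\Symp_{2m}$ other than a point has dimension at least $2m-1$. Hence $d=2m-1$. For very general $x$, the hypersurfaces $f_2^{-n}Z_x=Z_{f_1^{-n}x}$ then have bounded degree. This contradicts Proposition \ref{p:pA}(b).

Thus $d=0$, and $\dim Z=\dim X_1=\dim X_2$. Let $Z_1$ be the normalization of $X_1$ in $\C(Z)$. Consider the prime divisors of $Z_1$ which are ramified over $X_1$, or along which some element of $\C[X_2]$ has a pole. They form a finite invariant set, which is empty by Proposition \ref{p:pA}(b). So $\C[X_2]$ is integral over $\C[X_1]$. The same holds with the indices exchanged, which proves the first claim.

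Multiply the values of $\omega_2$ on the sheets of $Z'\to X_1$ in the symmetric algebra of $\bigwedge^2T^*X_1$. The result is an invariant tensor. By Theorem \ref{t:tensor} and unique factorization, the connected group $\Symp(T_x)$ preserves the line of each factor. So $\omega_2=a\omega_1$ for a rational function $a$. It is invariant, and hence constant.
\end{proof}

\section{Recovering topology from an algebraic relation}\label{s:top}

In this section we prove Theorem B. All functions are pulled back to $Z'$, and primes mark those that come from $X_2$.

\subsection{Matching curves}

\begin{proposition}\label{p:curves}
There is a homeomorphism $g\colon\Sig_1\to\Sig_2$ with $gf_1g^{-1}=f_2$ such that, for every curve $\ga$, $d\ell'_{g(\ga)}$ is a nonzero rational multiple of $d\ell_\ga$.
\end{proposition}

\begin{proof}
Adjoin $\sqrt{w_\ga}$ to $Z'$. The resulting cover is irreducible by Lemma \ref{l:branch}. Since $Z'$ is \'etale over $X_1^\circ$, an integer multiple of $\xi_\ga$ generates an action $\theta$ of $\C^*$ on a dense open subset of this cover. It preserves $\omega_2$. Lemma \ref{l:action}, applied to $X_2$, attaches to $\theta$ a rational lamination $\mu$ on $\Sig_2$.

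The deck transformation inverts $z$. So for nonzero $a\in\C[X_2]$, the Laurent polynomial $\theta_z^*a$ has extreme exponents $\pm\deg_\mu a$. In particular $\mu\ne0$. Let $\de_1,\dots,\de_k$ be its components. The traces of the loops in $\Sig_2\setminus\mu$ have degree zero at $\mu$, so they are constant along $\theta$. A general representation is irreducible on each component of $\Sig_2\setminus\mu$, and is therefore determined by these traces up to twists along the $\de_j$. Hence a general orbit of $\theta$ maps into an orbit of the twist torus $(\C^*)^k$. A morphism of tori is a translate of a homomorphism, so
\[
\xi_\ga=\sum_j a_j\xi'_{\de_j}
\]
with rational, and thus locally constant, coefficients $a_j$.

By Lemma \ref{l:branch}, continuation along loops in $Z'$ changes the signs of the $\xi'_{\de_j}$ independently. The left side has only two values. So exactly one $a_j$ is nonzero; denote the corresponding curve by $\ga'$. Then $d\ell'_{\ga'}$ is a constant multiple of $d\ell_\ga$. Both are logarithmic differentials of algebraic functions, and comparing residues shows that the constant is rational.

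The traces of two distinct curves are algebraically independent. This follows from Lemma \ref{l:branch} if they are disjoint, and by twisting along one of them otherwise. So $\ga'$ is unique. By symmetry, $\ga\mapsto\ga'$ is a bijection, and it intertwines $f_1$ and $f_2$. Two curves are disjoint exactly when their traces Poisson commute. We have thus obtained an isomorphism of curve complexes.

By the theorem of Ivanov, Korkmaz and Luo \cite{I,Ko,L}, an isomorphism between the curve complexes of two punctured surfaces with $\chi\le-3$ is induced by a homeomorphism, unique up to isotopy. This gives $g$.
\end{proof}

\subsection{Matching representations}
Identify the two surfaces by $g$. Consider a four-holed sphere in $\Sig$, formed by two pairs of pants meeting along a curve $\ga$. Let $a,b,c,d$ be the traces of its standard generators, where $\ga$ separates the first two from the last two. Let $\de$ be the product of the second and third generators, and put $x=\tr_\ga$. A computation in an eigenbasis of $\ga$ shows that, along a twist orbit of $\ga$,
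\begin{equation}\label{e:four}
\tr_\de=Az^2+C+Bz^{-2},\qquad C=\frac{x(ac+bd)-2(ad+bc)}{x^2-4}.
\end{equation}
Here $AB\ne0$ at a general point. For a hyperbolic structure $abcd>0$. So none of $abcd$, $ac+bd$, $ad+bc$ and $C$ vanishes identically.

\begin{proof}[Proof of Theorem B]
\emph{Part (1): traces of curves.} Since $\chi(\Sig)\le-3$, every curve occurs as $\de$ in such a four-holed sphere. Choose branches so that $q\,d\ell'_\de=p\,d\ell_\de$ with $p,q$ coprime and positive. Then $e^{q\ell'_\de}=\kappa e^{p\ell_\de}$ for a constant $\kappa$. Changing the sign of $\sqrt{w_\de}$ shows that $\kappa=\pm1$. In terms of the Chebyshev polynomials, defined by $P_k(2\cosh\ell)=2\cosh k\ell$, we get
\[
P_p(\tr_\de)=\pm P_q(\tr'_\de).
\]
Restrict this to a general twist orbit of $\ga$. The twist parameter $z'$ on $X_2$ is a constant times a rational power of $z$, and comparing degrees shows that the exponent is $\pm p/q$. Put $z^2=v^q$. The right side is then a Laurent polynomial in $v^p$. By \eqref{e:four}, the coefficient of $v^{q(p-1)}$ on the left is $pA^{p-1}C\ne0$. So $p$ divides $q(p-1)$, and $p=1$. By symmetry $q=1$. Thus $\tr'_\de=\pm\tr_\de$ for all curves, and $C'=\pm C$ in \eqref{e:four}.

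\smallskip
\emph{Part (2): traces at the ends.} A given end lies in a five-holed sphere formed by three pairs of pants. Inside it, choose a four-holed sphere for which $a$ is the trace at this end and $d$ is the trace of an interior curve of the five-holed sphere. By Lemma \ref{l:branch}, $x$ and $d$ are algebraically independent over $\C(a,b,c)$, and this field contains $a',b',c'$. The coefficient of the monomial $d$ in the numerator of $C$ is $-2a$. Hence $a'=\pm a$.

\smallskip
\emph{Part (3): pairs of pants.} Every pair of pants is half of a four-holed sphere, with boundary traces $a,b,x$. Multiply the second representation of the four-holed sphere group by a sign character so that $a'=a$, $b'=b$ and $c'=c$. If $d'=-d$, then $C'=\pm C$ gives $ac-bd=\pm(ac+bd)$, which is impossible. So $d'=d$. Since $ac+bd$ and $ad+bc$ are nonzero, we then get $x'=x$. Therefore, at a general point of $Z'$, the two representations are conjugate in $\PGL_2$ on each pair of pants.

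\smallskip
\emph{Part (4): gluing.} Fix a pants decomposition $\ga_1,\dots,\ga_k$ and a very general point of $Z'$. As a representation in $\PGL_2$, $\rho_2$ is obtained from $\rho_1$ by twists along the $\ga_i$, with some parameters $z_i$. Choose a curve $\de$ which meets $\ga_i$ minimally and misses the other pants curves. Let $F(z)$ be its trace along the twist orbit of $\ga_i$ through $\rho_1$. Part (1), applied to all Dehn twists of $\de$ along $\ga_i$, gives $F(z_iz)=\pm F(z)$ identically in $z$. Either $F=Az+Bz^{-1}$ with $AB\ne0$, or $F$ is as in \eqref{e:four} with $ABC\ne0$. In both cases $z_i=\pm1$, so the twist is trivial in $\PGL_2$.
\end{proof}

\section{Embeddings of fields and birational conjugacy}\label{s:fields}

\subsection{Embeddings}

\begin{proof}[Proof of Theorem A]
(a) Let $V_i$ be the moduli space with function field $\FF_i$. The embedding $\phi$ is a dominant equivariant rational map $\Phi\colon V_2\dashrightarrow V_1$. To construct $g$, we may replace $f_1$ and $f_2$ by a common power. So assume that they are ordinary mapping classes as in (M2).

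Take a very general $v\in V_2$. Let $\rho_1\in X_1$ and $\rho_2\in X_2$ be the points attached by (M1) to $\Phi(v)$ and $v$. By a theorem of Amerik and Campana \cite{AC}, a dominant self-map with no nonconstant invariant rational functions has a Zariski dense orbit through every very general point. By Proposition \ref{p:pA}(b) and Galois conjugation, the orbit of $\rho_i$ under any nontrivial power of $f_i$ is dense in $X_i$. Let $Z$ be the closure of the orbit of $(\rho_1,\rho_2)$, and let $W$ be the closure of the orbit of $v$. After passing to a further power, both are irreducible.

We claim that $Z\ne X_1\times X_2$. Suppose otherwise. Then $W$ dominates $X_1\times X_2$. (In the case of $\FF^y$, replace $X_i$ in this paragraph by its image in the $\PGL_2$-character variety. This finite map does not affect the boundedness of degrees.) For very general $\rho\in X_2$, the fiber $W_\rho$ dominates $X_1$. The graphs of the maps
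\[
\Phi_n\colon W_{f_2^n\rho}\dashrightarrow X_1
\]
induced by $\Phi$ lie in one algebraic family, so they have bounded degree. By (M2), the maps $f_2^n\colon W_\rho\to W_{f_2^n\rho}$ are linear in each point or vector. Hence the graphs of $f_1^n\Phi_0=\Phi_nf_2^n$ have bounded degree. Let $D$ be a very general hyperplane section of $X_1$. Pulling it back by $f_1^n\Phi_0$ and pushing forward by $\Phi_0$, we see that the hypersurfaces $f_1^{-n}D$ have bounded degree. This contradicts Proposition \ref{p:pA}(b).

Theorem B now gives a homeomorphism $g$ such that $t_\ga(\Phi(v))=t_{g(\ga)}(v)$ for all closed curves $\ga$. There are only countably many isotopy classes of homeomorphisms, so one $g$ works for all $v$. The function $t_\ga$ of a simple curve determines that curve. Therefore $g$ is unique, and $gf_1=f_2g$ on $\Sig_1$ for the original $f_1$ and $f_2$.

(b) Let $\beta$ be the loop around an end. In $\FF^x$, the end is a puncture exactly when $t_\beta=4$. In $\FF^y$, it is a puncture exactly when $t_\beta(t_\beta-4)$ is a square. Indeed, a square root amounts to the choice of an eigenline, which is given at a puncture. At a boundary component, $t_\beta-4$ has a simple zero along a divisor on which the other peripheral traces are general. This follows from the construction in Lemma \ref{l:branch}, with the peripheral traces allowed to vary. Both conditions are preserved by an isomorphism $\phi$ as in (a).

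(c) By the proof of (a), $\Phi$ acts on local systems as the pullback by $g$. A general point of $V_1$ is a local system together with one of the two eigenlines at each puncture. The change of tags at a puncture exchanges these two lines. So $\phi=\psi_{g,R}$ for some $R$.
\end{proof}

\subsection{Conjugacy and centralizers}\label{s:conj}
Let $f$ be a tagged mapping class of an arbitrary $(S,M)$. Assume that $f$ is not pseudo-Anosov, or that $\partial S\ne\varnothing$. We claim that a power of $f$ has uncountable centralizer in $\operatorname{Aut}\FF^y(S,M)$.

This is clear if $f$ has finite order, which covers the disks with at most one puncture. Otherwise a power of $f$ is an ordinary mapping class which fixes the marked points and preserves an oriented simple closed curve $\ga$, essential or parallel to $\partial S$. For general $a\in\C$, twist each local system $\rho$ along $\ga$ by the element
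\[
\rho(\ga)+a\tr\rho(\ga)\cdot I\in\PGL_2 .
\]
This gives uncountably many distinct birational maps, all of which commute with that power of $f$.

\begin{proof}[Proof of Theorem C]
By Theorem A(c), every nontrivial power of $f_1$ has a countable centralizer. The same is then true for $f_2$. So $S_2$ is closed and $f_2$ is pseudo-Anosov. The transcendence degrees $-3\chi(\Sig_i)$ of the two fields agree, so $(S_2,M_2)$ is large. Theorem A(c) now applies to $\phi$.
\end{proof}

\subsection{The marked points on the boundary}

\begin{proof}[Proof of Theorem D]
By Theorem A(a) and (b), we can identify $\Sig_1$ with $\Sig_2$ so that punctures correspond to punctures and $\Phi$ preserves the local system. Let the $j$th boundary component carry $m_j$ marked points in $S_1$ and $m'_j$ in $S_2$. Let $L$ be a common multiple of all these numbers.

Fix a very general local system, and let $\lambda_j$ be the ratio of the eigenvalues of its monodromy along the $j$th boundary component. The $\lambda_j$ are multiplicatively independent. Each component of the fiber of $V_1$ over this local system is a product of projective lines. The map $r_1^L$ is a product of boundary twists. In suitable coordinates it multiplies the coordinates attached to the $j$th boundary component by $\lambda_j^{L/m_j}$. So its eigenvalues on the rational functions of this fiber form the group generated by the $\lambda_j^{L/m_j}$.

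The same description holds for $r_2^{\pm L}$, with $m'_j$ in place of $m_j$, and $\Phi$ conjugates the two maps. The two groups are therefore equal, which gives $m_j=m'_j$ for all $j$.
\end{proof}

\end{document}
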